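\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Problem}
\newcommand{\PLS}{\operatorname{PLS}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Completing Latin Squares with Filled Lines]{The Exact Threshold for Completing Latin Squares with Filled Rows, Columns and Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PLS(r,s,t;n)$ be the family of partial latin squares of order $n$ that consist of $r$ filled rows, $s$ filled columns and $t$ symbols used $n$ times each. Fix $r$ and $t$ with $r+t\geq 2$, let $n$ be sufficiently large, and let $s<n-r-t$ be arbitrary. We prove that all members of $\PLS(r,s,t;n)$ can be completed if and only if $n\geq 2s+r+t$. The case $r=2$, $t=0$ proves a conjecture of Kuhl and McGinn for all sufficiently large orders. The result follows from an extension theorem for 1-factorizations: if $G$ is a $d$-regular bipartite graph with $n$ vertices in each part, $n$ is large in terms of $q$, and $d\geq (n+q)/2$, then every proper $d$-coloring of the edges at any $q$ vertices extends to a 1-factorization of $G$. The bound on $d$ is best possible for every $q\geq2$.
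\end{abstract}
\maketitle

\section{Background and Statement of the Main Results}
In 1945, M.~Hall \cite{Hall} showed that a partial latin square consisting of filled columns can always be completed. In the language of graphs this is K\H{o}nig's theorem that a regular bipartite graph has a 1-factorization. One filled row can be added at no cost, since the empty columns may be permuted. With two filled rows this symmetry is no longer enough, and a completion need not exist. In this paper we determine, for large orders, how many filled columns are compatible with a given number of filled rows and symbols. We begin with the terminology.

A {\it partial latin square} of order $n$ is an $n\times n$ array, possibly with empty cells, on a set of $n$ symbols, with no symbol repeated in a row or column. It is {\it completable} if its empty cells can be filled without creating a repetition. A row or column is {\it filled} if it has no empty cell, and a symbol is {\it filled} if it occurs $n$ times. We write $\PLS(r,s,t;n)$ for the family of partial latin squares of order $n$ with $r$ rows, $s$ columns and $t$ symbols that are filled and together account for all the entries. We abbreviate $\PLS(r,s,0;n)$ to $\PLS(r,s;n)$. Graphs are simple, colorings are edge-colorings, and $[k]:=\{1,\dots,k\}$.

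Buchanan \cite{Buchanan} proved that every member of $\PLS(2,2;n)$ is completable for $n\geq 6$. The shortened proof of Adams, Bryant and Buchanan \cite{ABB} is still over 25 pages long and uses a computer. Kuhl and McGinn \cite{KM} found a short proof and proposed the following generalization.

\begin{conjecture}[Kuhl and McGinn]\label{conj}
If $n\geq 2s+2$, then every member of $\PLS(2,s;n)$ is completable.
\end{conjecture}

Casselgren and G\"oransson \cite{CG} verified the case $s=3$ when the filled rows and columns intersect in only three distinct symbols. Squares with one filled row, column and symbol were treated by Casselgren and H\"aggkvist \cite{CH} and by Kuhl and Schroeder \cite{KS}.

There is a natural obstacle to completion. Take a member of $\PLS(r,s;n)$ and try to fill just one more column. This asks for a perfect matching in a bipartite graph with parts of size $n-r$ and minimum degree at least $n-r-s$. Such a matching is guaranteed when $n\geq 2s+r$, as observed in \cite{CG}, but not in general. Our first result says that for large $n$ the bound needed for one column suffices for all of the columns at once.

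\begin{theorem}\label{thm:latin}
Let $r,t\geq 0$ with $r+t\geq 2$. There is an $n_0$ such that the following holds for all $n\geq n_0$ and all $s$ with $0\leq s<n-r-t$. Every member of $\PLS(r,s,t;n)$ is completable if and only if
\[
n\geq 2s+r+t.
\]
\end{theorem}

Note that $n_0$ does not depend on $s$. Thus Conjecture \ref{conj} holds with at most finitely many exceptions $(s,n)$. Our $n_0$ is very large, and we do not settle the remaining small cases.

Much recent work concerns partial latin squares in which every row, column and symbol is sparsely used. For large orders, the permitted density has been raised to $2/25$ by Yu and Feng \cite{YF} and to $0.231$ by Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}. These results do not allow a filled line. The underlying triangle decomposition theorem of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}, with the fractional bound of Bowditch and Dukes \cite{BD}, can be brought to bear on our problem when $s$ is a small fraction of $n$. However, it requires a tripartite graph with equal parts and high minimum degree. At the threshold in Theorem \ref{thm:latin}, about half of the columns are filled, and the graph of available row--symbol pairs may be almost disconnected.

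We obtain Theorem \ref{thm:latin} from our second result.

\begin{theorem}\label{thm:graph}
For every $q\geq 1$ there is an $n_0$ such that the following holds for $n\geq n_0$. Let $G$ be a $d$-regular bipartite graph with both parts of size $n$, where $d\geq (n+q)/2$, and let $Q$ be a set of $q$ vertices. Then every proper $d$-coloring of the edges incident with $Q$ extends to a 1-factorization of $G$.
\end{theorem}

The proof uses amalgamation, a method developed for latin squares by Hilton \cite{Hilton}: one merges objects that are interchangeable, solves the smaller problem, and then separates the objects again. Our colors are not interchangeable, because each must avoid its own set of vertices. We therefore split them into boundedly many groups and color a small part of the graph so that all colors of a group have the same vertices left to cover. Each group can then be treated as one color of large degree, and K\H{o}nig's theorem separates it afterwards. When the graph is close to two disjoint complete bipartite graphs, we must first distribute the edges between the two halves. A case distinction of this kind is also used by Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} in their proof of the 1-factorization conjecture.

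Section \ref{sec:cor} lists some consequences. In Section \ref{sec:latin} we deduce Theorem \ref{thm:latin} from Theorem \ref{thm:graph}, which is proved in Sections \ref{sec:amalg} and \ref{sec:proof}. We write $\alpha\ll\beta$ to mean that $\alpha$ is sufficiently small in terms of $\beta$, and chains of such constants are chosen from right to left. Constants implied by $O(\cdot)$ depend only on $q$. We use the inequalities of Chernoff, Chebyshev and McDiarmid without further comment, as well as the following facts about flows.

\begin{lemma}[Gale \cite{Gale}]\label{lem:gale}
In a digraph with nonnegative integer capacities, let $b$ be an integer function on the vertices with sum zero. There is an integer flow with net outflow $b(v)$ at every vertex $v$ if and only if, for every vertex set $U$, the capacity of the arcs leaving $U$ is at least $\sum_{v\in U}b(v)$.
\end{lemma}

Moreover, with integer capacities a maximum flow may be taken to be integral, and a real flow with integer net outflows can be rounded up or down on each arc without changing them.

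\section{Corollaries}\label{sec:cor}

\begin{corollary}\label{cor}
The following hold for all sufficiently large $n$, where the bound on $n$ depends only on $r$ and $t$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Every member of $\PLS(2,s;n)$ with $s\leq n/2-1$ is completable.
\item Every member of $\PLS(1,s,1;n)$ with $s\leq n/2-1$ is completable.
\item Every member of $\PLS(s,r,t;n)$ or $\PLS(r,t,s;n)$ with $s\leq (n-r-t)/2$ is completable.
\item Let $G$ be a regular bipartite graph with parts of size $n$ and degree at least $n/2+1$, and let $u,v$ be two vertices in the same part. Suppose that $\varphi$ is a bijection from the edges at $u$ to the edges at $v$ such that $e$ and $\varphi(e)$ are always disjoint. Then $G$ has a 1-factorization in which $e$ and $\varphi(e)$ always lie in the same 1-factor.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (I) and (II) are cases of Theorem \ref{thm:latin}. For (III), permute the roles of rows, columns and symbols; if $r+t\leq 1$, use Hall's theorem and the symmetry mentioned in the introduction. For (IV), give each pair $e,\varphi(e)$ its own color and apply Theorem \ref{thm:graph} with $Q=\{u,v\}$.
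\end{proof}

\begin{remark}\textup{
Part (I) is Conjecture \ref{conj} for large $n$. For large $n$, part (II) replaces the single column of \cite{CH,KS} by the largest possible number of columns.}
\end{remark}

\section{Proof of Theorem \ref{thm:latin}}\label{sec:latin}
Put $q:=r+t$ and $d:=n-s$. Then $n\geq 2s+r+t$ is equivalent to $d\geq (n+q)/2$.

\subsection{From Squares to Graphs}
Given $P\in\PLS(r,s,t;n)$, let $G$ be the bipartite graph on the rows and the symbols in which a row is joined to each symbol that it does not contain in the $s$ filled columns. This graph is $d$-regular. Regard the other $d$ columns as colors, and let $Q$ consist of the $r$ filled rows and the $t$ filled symbols. The entries of $P$ in these $d$ columns form a proper coloring of the edges at $Q$. Completions of $P$ correspond to extensions of this coloring to 1-factorizations of $G$. Hence Theorem \ref{thm:graph} gives the sufficiency in Theorem \ref{thm:latin}.

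Conversely, every such precolored $d$-regular graph arises from a member of $\PLS(r,s,t;n)$, because a 1-factorization of its complement in $K_{n,n}$ supplies the $s$ filled columns.

\subsection{A Coloring That Does Not Extend}
Suppose that $q\geq2$, $n\geq 2q^2$ and $q<d<(n+q)/2$. Choose a set $A$ of $d-q+1$ rows and a set $Y$ of $d$ symbols, and join them completely. The number of other rows is $N:=n-d+q-1$. We have $N\geq d$, so $2N\geq n+q-1$ and $N>(q-1)^2$.

Form a list in which each symbol of $Y$ appears $q-1$ times in succession, followed by each remaining symbol $d$ times in succession. The list has length $dN$. Number the positions and the $N$ other rows starting from $0$, and join the symbol in position $p$ to row $p$ modulo $N$. The result is a simple $d$-regular graph $G$.

The positions $0,q-1,\dots,(q-1)^2$ give a matching of $q$ edges between $Y$ and rows outside $A$. Give these edges color $1$. Let $Q$ consist of the row ends of $r$ of them and the symbol ends of the other $t$. The remaining edges at $Q$ form a bipartite graph of maximum degree at most $\max\{d-1,q\}=d-1$, so they can be properly colored with $2,\dots,d$.

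In an extension, color $1$ would have to match the $d-q+1$ rows of $A$ into the $d-q$ symbols of $Y$ that it does not yet cover. This is impossible. This proves the necessity in Theorem \ref{thm:latin}, and shows that the degree bound in Theorem \ref{thm:graph} is sharp for $q\geq 2$.

\section{Amalgamating the Colors}\label{sec:amalg}
In this section every graph is bipartite, with nonempty parts $R$ and $S$ of size at most $n$. We write $e(A,B)$ for the number of edges between $A$ and $B$. A graph is {\it $\gamma$-linked} if
\[
e\big(N(a),N(x)\big)\geq\gamma n^2\qquad \forall a\in R,\ x\in S.
\]
In such a graph every degree, and hence the size of each part, is at least $\gamma n$. If we delete at most $\eps n$ vertices and at most $\eps n$ edges at each vertex, where $5\eps<\gamma$, then the remaining graph is $(\gamma-5\eps)$-linked.

\subsection{Cuts and Matchings}
\begin{lemma}\label{lem:linked}
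Let $G$ be a bipartite graph with vertex set $V=R\cup S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is $\gamma$-linked, $U\subseteq V$ and $m=\min\{|U|,|V\setminus U|\}$, then $e(U,V\setminus U)\geq\gamma^2nm/12$.
\item Suppose that $|R|=|S|=m$, that any two degrees differ by at most $\lambda$, and that $e(N(a),N(x))>\lambda m$ for all $a\in R$ and $x\in S$. Then $G$ has a perfect matching.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $U$ contains at least half of $R$. We count the pairs $(a,x)\in R\times S$ with exactly one member in $U$. If $U$ also contains at least half of $S$, there are at least $|V\setminus U|\gamma n/2$ of them. Otherwise there are at least $|R||S|/4\geq m\gamma n/4$. Each such pair is joined by at least $\gamma n^2$ walks of length three, and each of these walks uses an edge of the cut. An edge lies on at most $3n^2$ walks of length three from $R$ to $S$, and the bound follows.

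(b) Otherwise Hall's theorem gives $A\subseteq R$ with $|N(A)|<|A|$. Comparing the degree sums of $A$ and $N(A)$ shows that $e(N(A),R\setminus A)\leq\lambda m$. Take $a\in A$ and $x\in S\setminus N(A)$. Then $N(a)\subseteq N(A)$ and $N(x)\subseteq R\setminus A$, a contradiction.
\end{proof}

\subsection{Making the Colors of a Group Interchangeable}
In the next lemma, $D_c$ is the set of vertices that color $c$ must avoid, and $D(J):=\bigcup_{c\in J}D_c$. The weight function $\omega$ is needed only in Subsection \ref{sub:groups}.

\begin{lemma}\label{lem:plant}
Let $1/n\ll1/k\ll1/\ell\ll\eps\ll\gamma,1/q$. Let $G$ be $\gamma$-linked, and suppose that the sizes of its two parts, and any two of its degrees, differ by at most $\eps n$. Let $J_1,\dots,J_k$ be disjoint nonempty groups of at most $2n/k$ colors each. For each color $c$ let $D_c$ be a set of at most $q$ vertices. Assume that every vertex lies in at most $q$ of these sets, and that $|D_c\cap S|-|D_c\cap R|$ is constant on each group. Finally, let $\Omega>0$ and let $\omega:V(G)\to[0,\Omega/k^3]$ have sum at most $\Omega$.

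Then there are vertex sets $W_1,\dots,W_k$ and pairwise edge-disjoint matchings $P_c$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $c\in J_i$, we have $D_c\subseteq W_i$, and $P_c$ covers exactly $W_i\setminus D_c$;
\item $|W_i|\leq 3\ell n/k$ for each $i$, and each vertex lies in at most $2\ell$ of the sets $W_i$;
\item $\omega(W_i\setminus D(J_i))\leq 2\ell\Omega/k$ for each $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p:=\ell/k$ and $m:=pn$. Then $|J_i|\leq \eps m$ and $|D(J_i)|\leq\eps m$. Give each vertex a uniformly random $\ell$-subset of $[k]$, independently, and let $U_i$ be the set of vertices whose subset contains $i$. With probability tending to $1$, the following hold for all $i\neq j$, $a\in R$ and $x\in S$.
\begin{itemize}
\item $|U_i\cap Z|=p|Z|\pm n^{2/3}$ whenever $Z$ is $R$, $S$, a neighborhood $N(v)$, or $D(J_j)$.
\item $|U_i\cap U_j|\leq 3pm$.
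\item $e(N(a)\cap U_i,N(x)\cap U_i)\geq\gamma m^2/2$.
\end{itemize}
The variable $\omega(U_i)$ has mean at most $p\Omega$ and variance at most $p\Omega^2/k^3$. So it exceeds $2p\Omega$ with probability at most $1/(\ell k^2)$. We may therefore fix an outcome with the three properties above and with $\omega(U_i)\leq2p\Omega$ for all $i$.

Obtain $W_i$ from $U_i\cup D(J_i)$ by deleting at most $3\eps m$ vertices outside $D(J_i)$ from one of the two parts, so that
\[
|W_i\cap S|-|W_i\cap R|=|D_c\cap S|-|D_c\cap R|\qquad\forall c\in J_i.
\]
Then (ii) and (iii) hold.

We choose the matchings one at a time. Let $c\in J_i$, and let $G_c$ be the graph of unused edges on $W_i\setminus D_c$. Its parts have equal size, at most $2m$. Consider the used edges inside $W_i$ at a vertex $v$. At most $\eps m$ of them have colors in $J_i$. The others have colors in the at most $2\ell$ further groups $J_j$ with $v\in W_j$, and for such a group the other end lies in
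\[
W_i\cap W_j\subseteq D(J_i)\cup(U_i\cap U_j)\cup(U_i\cap D(J_j)).
\]
Thus there are at most $2\eps m+2\ell\cdot 4pm\leq3\eps m$ used edges inside $W_i$ at $v$.

The set $W_i\setminus D_c$ differs from $U_i$ in at most $5\eps m$ vertices. Hence the neighborhood of $v$ in $G_c$ differs from $N(v)\cap U_i$ in at most $8\eps m$ vertices. It follows that any two degrees of $G_c$ differ by at most $19\eps m$. It also follows that, in $G_c$,
\[
e(N(a),N(x))\geq\gamma m^2/2-38\eps m^2>19\eps m\cdot2m
\]
for all $a$ and $x$ in opposite parts. By Lemma \ref{lem:linked}(b), $G_c$ has a perfect matching $P_c$.
\end{proof}

\subsection{Coloring with the Amalgamated Colors}
\begin{lemma}\label{lem:outline}
Let $1/n\ll1/k\ll\eps\ll\gamma$, and let $G$ be $\gamma$-linked. Let $W_1,\dots,W_k$ be vertex sets of size at most $\eps n$, with each vertex in at most $\eps k$ of them. Suppose that $g>0$ and that integers $f_i(v)$ satisfy
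\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_i(v)=0$ for $v\in W_i$, and $|f_i(v)-g|\leq\eps g$ for $v\notin W_i$;
\item $\sum_if_i(v)=\deg(v)$ for every vertex $v$;
\item $\sum_{v\in R}f_i(v)=\sum_{v\in S}f_i(v)$ for every $i$.
\end{enumerate}
Then $G$ decomposes into subgraphs $F_1,\dots,F_k$ with $\deg_{F_i}(v)=f_i(v)$ for all $i$ and $v$.
\end{lemma}
\begin{proof}
Call $i$ {\it allowed} for a vertex or an edge that avoids $W_i$. Every edge has at least $(1-2\eps)k$ allowed indices. By (i) and (ii),
\[
(1-2\eps)gk\leq\deg(v)\leq(1+\eps)gk,
\]
and in particular $g\leq 2n/k$. Put $\sigma(v):=1$ on $R$ and $\sigma(v):=-1$ on $S$.

\smallskip\noindent{\it Step 1: a random decomposition.}
Label each edge, independently, with a uniformly random ordered pair $(i,j)$ of distinct allowed indices, and place it provisionally in $F_i$. Let $\xi_i(v):=\deg_{F_i}(v)-f_i(v)$, which is zero on $W_i$. For $v\notin W_i$, the expectation of $\deg_{F_i}(v)$ lies between $(\deg(v)-\eps n)/k$ and $\deg(v)/((1-2\eps)k)$. Hence, with probability tending to $1$,
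\begin{equation}\label{eq:xi}
|\xi_i(v)|\leq12\eps n/k\qquad\forall i,v.
\end{equation}

For $i<j$, let $\Gamma_{ij}$ be the digraph on $V(G)\setminus(W_i\cup W_j)$ obtained by directing the edges labeled $(i,j)$ from $R$ to $S$, and those labeled $(j,i)$ from $S$ to $R$. Let $U\subseteq V(\Gamma_{ij})$ and $m:=\min\{|U|,|V(\Gamma_{ij})\setminus U|\}$. The graph $G-(W_i\cup W_j)$ is $\gamma/2$-linked, so at least $\gamma^2nm/48$ of its edges cross the cut defined by $U$. Each becomes an arc leaving $U$ with probability at least $1/k^2$. Therefore
\begin{equation}\label{eq:arcs}
\text{at least }\ \gamma^2nm/(100k^2)\ \text{ arcs of $\Gamma_{ij}$ leave $U$,}
\end{equation}
except with probability at most $\exp(-\gamma^2nm/(400k^2))$. There are at most $2(2n)^m$ sets $U$ for each $m$. So we may fix a labeling for which \eqref{eq:xi} and \eqref{eq:arcs} always hold.

\smallskip\noindent{\it Step 2: splitting the errors among the pairs.}
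We claim that there are integers $y_{ij}(v)=-y_{ji}(v)$, vanishing on $W_i\cup W_j$, such that
\begin{equation}\label{eq:y}
\sum_jy_{ij}(v)=\xi_i(v),\qquad\sum_v\sigma(v)y_{ij}(v)=0,\qquad|y_{ij}(v)|\leq\frac{650\,\eps n}{\gamma k^2}.
\end{equation}
Note that $\sum_i\xi_i(v)=0$ by (ii), and $\sum_v\sigma(v)\xi_i(v)=0$ by (iii).

If $v$ has $k_v\geq k/2$ allowed indices, then the numbers $(\xi_i(v)-\xi_j(v))/k_v$ form a real flow on these indices with net outflows $\xi_i(v)$. Rounding it gives integers $y_{ij}(v)$ that satisfy the first condition in \eqref{eq:y}, with $|y_{ij}(v)|\leq49\eps n/k^2$. The totals $Y_{ij}:=\sum_v\sigma(v)y_{ij}(v)$ form an integer circulation on $[k]$, with $|Y_{ij}|\leq M:=98\eps n^2/k^2$. It remains to cancel $Y$.

Write $Y$ as a sum of at most $k^2$ directed cycles with positive integer multiplicities, each using only arcs on which $Y$ is positive. Divide each multiplicity into $k$ nearly equal integers. This gives $Y=\sum_{w\in[k]}Y^w$, where each $Y^w$ is an integer circulation with $|Y^w_{ij}|\leq M/k+k^2$. Let $C_{ijw}$ be the unit circulation $i\to j\to w\to i$. Then
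\[
Y^w=\sum_{i<j,\ w\notin\{i,j\}}Y^w_{ij}\,C_{ijw},
\]
since the difference of the two sides is a circulation supported on a star.

For each term, at least $\gamma n/2$ vertices of $R$ avoid $W_i\cup W_j\cup W_w$. Divide the integer $Y^w_{ij}$ as evenly as possible among these vertices $v$, and subtract the corresponding multiple of $C_{ijw}$ from $y(v)$. This preserves the first condition in \eqref{eq:y} and establishes the second. A pair of indices occurs in at most $3k$ terms, so each $y_{ij}(v)$ changes by at most
\[
3k\left(\frac{M/k+k^2}{\gamma n/2}+1\right)\leq\frac{600\,\eps n}{\gamma k^2}.
\]
This proves the claim.

\smallskip\noindent{\it Step 3: correcting the errors.}
Fix $i<j$. By \eqref{eq:y}, the sum of $\sigma(v)y_{ij}(v)$ over a set $U\subseteq V(\Gamma_{ij})$ is at most $650\eps nm/(\gamma k^2)$, with $m$ as in Step 1. Since $\eps\ll\gamma$, Lemma \ref{lem:gale} and \eqref{eq:arcs} give a set of arcs of $\Gamma_{ij}$ in which outdegree minus indegree equals $\sigma(v)y_{ij}(v)$ at every $v$. Move each of these edges from $F_i$ to $F_j$, or from $F_j$ to $F_i$, according to where it lies. This decreases $\deg_{F_i}(v)$ by $y_{ij}(v)$ and $\deg_{F_j}(v)$ by $y_{ji}(v)$.

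The digraphs $\Gamma_{ij}$ are edge-disjoint, so we may do this for all pairs. In total, $\deg_{F_i}(v)$ decreases by $\xi_i(v)$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:graph}}\label{sec:proof}
We call the vertices in the two parts of $G$ rows and symbols. Let $Q$ contain $q_1$ rows and $q_2$ symbols, and let $H:=G-Q$ have parts $R$ and $S$, so $|R|=n-q_1$ and $|S|=n-q_2$. For $c\in[d]$, let $D_c$ be the set of vertices of $H$ that meet an edge precolored $c$. Every vertex of $Q$ meets every color. Hence
\[
|D_c\cap S|\leq q_1,\qquad|D_c\cap R|\leq q_2,\qquad|R\setminus D_c|=|S\setminus D_c|.
\]
Each vertex $v$ of $H$ lies in $z(v)\leq q$ of the sets $D_c$, and $\deg_H(v)=d-z(v)$. We must decompose $H$ into matchings $M_c$, $c\in[d]$, where $M_c$ covers exactly $V(H)\setminus D_c$.

\subsection{The Linked Case}\label{sub:linked}
Suppose first that $H$ is $\gamma$-linked for some fixed $\gamma>0$. Choose $1/n\ll1/k\ll1/\ell\ll\eps\ll\gamma,1/q$. Split the colors into $k$ groups $J_i$ whose sizes differ by at most one, and apply Lemma \ref{lem:plant} with $\omega=0$.

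The matchings $P_c$ use at most $4\ell n/k\leq\eps n$ edges at each vertex, so deleting them leaves a $\gamma/2$-linked graph. In that graph a vertex $v$ has degree $\sum_{i:\,v\notin W_i}|J_i|$. Also $|R\setminus W_i|=|S\setminus W_i|$, by Lemma \ref{lem:plant}(i). We may thus apply Lemma \ref{lem:outline} with $g=d/k$ and $f_i(v)=|J_i|$ for $v\notin W_i$. It decomposes the graph into subgraphs $F_i$ such that
\begin{equation}\label{eq:goal}
\text{$F_i$ is a $|J_i|$-regular graph on $V(H)\setminus W_i$.}
\end{equation}
By K\H{o}nig's theorem, $F_i$ splits into $|J_i|$ perfect matchings. Adding one of them to each $P_c$, $c\in J_i$, gives the matchings $M_c$.

\subsection{The Two Blocks}
Now choose
\[
1/n\ll\delta\ll1/k\ll\mu_{q+3}\ll\dots\ll\mu_1\ll1/\ell\ll\eps\ll1/q.
\]
Subsection \ref{sub:linked}, applied with $\gamma=\delta$ and its own choice of the other constants, allows us to assume that $H$ is not $\delta$-linked. Take $a\in R$ and $x\in S$ with $e(N(a),N(x))<\delta n^2$, and put
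\[
S_1:=N(a),\qquad R_2:=N(x),\qquad S_2:=S\setminus S_1,\qquad R_1:=R\setminus R_2.
\]
Counting the edges at $R_2$ gives $|R_2|(d-q)\leq\delta n^2+|R_2|(n-d+q)$. Thus $d\leq n/2+2\delta n$, and all four sets have size $n/2\pm3\delta n$. Counting the edges at $S_2$ gives
\[
e(R_1,S_2)\leq d(n-d+q)-(d-q)^2+\delta n^2\leq2\delta n^2.
\]
We call $V_h:=R_h\cup S_h$, $h=1,2$, the {\it blocks}. An edge between them is a {\it cross edge}. It is {\it forward} if it joins $R_1$ to $S_2$, and {\it backward} otherwise. The {\it cross degree} of a vertex is the number of cross edges at it.

At most $60\delta n$ vertices have cross degree at least $n/10$. Redistribute these vertices between the blocks so as to minimize the number $K$ of cross edges. A redistributed vertex then has at most half of its edges crossing, by minimality, and so does any other vertex, since its cross degree is at most $n/10+60\delta n$. Consequently,
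\begin{equation}\label{eq:blocks}
\begin{gathered}
K\leq3\delta n^2,\qquad |R_h|,|S_h|=n/2\pm O(\delta)n,\\
\text{every vertex $v$ has cross degree at most $\deg_H(v)/2\leq d/2$.}
\end{gathered}
\end{equation}

The exact hypothesis on $d$ enters through a lower bound for $K$. A row $v\in R_h$ has cross degree at least $\max\{0,d-|S_h|\}-z(v)$. We have
\[
(d-|S_1|)+(d-|S_2|)=2d-n+q_2\geq q+q_2\qquad\text{and}\qquad \sum_{v\in R}z(v)\leq q_2d.
\]
Hence
\begin{equation}\label{eq:K}
K\geq(q+q_2)\min_h|R_h|-q_2d\geq(1-O(\delta))\,qd.
\end{equation}

Let $X$ be the set of vertices with cross degree at least $\delta^{1/4}n$; we call them {\it exceptional}. Then $|X|\leq2K/(\delta^{1/4}n)$, so
\begin{equation}\label{eq:X}
|X|\leq6\delta^{3/4}n,\qquad|X|^2\leq12\delta^{1/2}K.
\end{equation}
A vertex outside $X$ is adjacent to all but at most $2\delta^{1/4}n$ vertices in the opposite part of its block. Every vertex has at least $(d-q)/2$ neighbors in its own block.

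Define the {\it type} of a color $c$ to be
\[
b_c:=|R_1\setminus D_c|-|S_1\setminus D_c|=|S_2\setminus D_c|-|R_2\setminus D_c|.
\]
This is the number of forward edges minus the number of backward edges that $M_c$ must contain. With $\Delta:=|R_1|-|S_1|$, we have $\Delta-q_2\leq b_c\leq\Delta+q_1$. So there are at most $q+1$ types, and any two differ by at most $q$. Comparing the degree sums of $R_1$ and $S_1$ gives
\begin{equation}\label{eq:net}
e(R_1,S_2)-e(R_2,S_1)=\sum_cb_c.
\end{equation}
Put $T:=K/d$. By \eqref{eq:K} and \eqref{eq:net}, $|b_c|\leq T+q\leq3T$. Interchanging the two blocks interchanges forward and backward edges and changes the sign of every $b_c$.

\subsection{Finishing a Few Colors}
There is a $j\in[q+2]$ such that no type is shared by a number of colors in $[\mu_{j+1}n,\mu_jn)$. Put $\mu:=\mu_j$ and $\nu:=\mu_{j+1}$, so $\nu\ll\mu$. Let $C_0$ consist of the colors whose type is shared by fewer than $\nu n$ colors, together with the colors $c$ for which $D_c$ meets $X$. Then $|C_0|=O(\nu)n$. We construct $M_c$ for $c\in C_0$, one color at a time, using exactly $|b_c|$ cross edges.

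We first choose the cross edges. By symmetry assume $b_c>0$; there is nothing to choose if $b_c=0$. Suppose that the unused forward edges contain no matching of size $b_c$ that avoids $D_c$. By K\H{o}nig's minimax theorem, they are then covered by at most
\[
b_c-1+|D_c\cap R_1|+|D_c\cap S_2|=\Delta-1+|D_c\cap S|\leq\Delta+q_1-1
\]
vertices. So by \eqref{eq:blocks} there are at most $(\Delta+q_1-1)d/2$ of them. On the other hand, \eqref{eq:net} gives
\[
e(R_1,S_2)=\frac12\Big(K+\sum_{c'}b_{c'}\Big)\geq(T+\Delta-q_2)\frac d2.
\]
Thus at least $(T-q+1)d/2$ forward edges have already been used.

We have $T-q+1\geq T/(4q)$. Indeed, this is clear if $T\geq2q$, and otherwise $T-q+1\geq1/2$ by \eqref{eq:K}. But at most $3T|C_0|=O(\nu)Td$ cross edges have been used, a contradiction. Hence the required matching exists.

Now delete the vertices of this matching, the set $D_c$, and all used edges. In each block, equally many rows and symbols remain. Only $O(\delta)n$ vertices, and $O(\nu)n$ edges at each vertex, have been deleted. So every remaining exceptional vertex still has at least $n/5$ neighbors in its block, and we match these vertices greedily to nonexceptional neighbors in their blocks. In what is left of each block, every vertex is adjacent to more than half of the opposite part. Hall's theorem then completes $M_c$.

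Let $H'$ be the graph of unused edges after all colors of $C_0$ are finished. Let $d':=d-|C_0|$ be the number of remaining colors, and let $K'$ be the number of cross edges of $H'$. From now on we consider only $H'$ and the remaining colors. We have
\begin{equation}\label{eq:after}
d'\geq(1-O(\nu))d,\qquad K'\geq(1-O(\nu))K\geq(1-O(\nu))\,qd'.
\end{equation}
In particular, $K'\geq n/3$. Equation \eqref{eq:net} continues to hold, no set $D_c$ meets $X$, and every remaining type is shared by at least $\mu n/2$ colors.

\subsection{Forming the Groups}\label{sub:groups}
For $v\notin X$, let $\omega(v)$ be the cross degree of $v$ in $H'$. Then $\omega(v)\leq\delta^{1/4}n$ and $\sum_v\omega(v)\leq2K'$. Put $g:=d'/k$.

To a type with $N$ colors allot $\lfloor N/g\rfloor$ or $\lceil N/g\rceil$ groups, with $k$ groups in total. Each type receives at least $\mu k/3$ groups. Deal its colors to these groups in rotation, in decreasing order of $\omega(D_c)$. The resulting groups $J_1,\dots,J_k$ satisfy $|J_i|=(1\pm\eps/2)g$. Since $\sum_c\omega(D_c)\leq 2qK'$, they also satisfy
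\[
\omega(D(J_i))\leq q\delta^{1/4}n+\frac{6qK'}{\mu k}\leq\frac{\nu K'}2.
\]
Let $\beta_i$ be the common type of the colors in $J_i$.

For $h=1,2$, let $G_h:=H'[V_h\setminus X]$. Its parts have size $n/2\pm O(\nu)n$, and each vertex is adjacent to all but $O(\nu)n$ vertices of the opposite part. So $G_h$ is $1/5$-linked. The quantity $|D_c\cap S_h|-|D_c\cap R_h|$ is determined by $b_c$. Hence Lemma \ref{lem:plant} applies to $G_h$, with the sets $D_c\cap V_h$, the weights $\omega$, and $\Omega=2K'$.

Let $W_i$ and $P_c$ be the unions of the sets and matchings obtained in the two blocks. Then $W_i$ avoids $X$, we have $|W_i|\leq6\ell n/k$, and each vertex lies in at most $2\ell$ of the sets $W_i$. Moreover,
\begin{equation}\label{eq:W}
|R_1\setminus W_i|-|S_1\setminus W_i|=\beta_i,\qquad\text{and at most $\nu K'$ cross edges meet $W_i$.}
\end{equation}
As in Subsection \ref{sub:linked}, it suffices to decompose the edges of $H'$ outside the matchings $P_c$ into graphs $F_i$ satisfying \eqref{eq:goal}. We again call $i$ allowed for an edge that avoids $W_i$.

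\subsection{Distributing the Cross Edges}
Put all edges with both ends in $X$ into $F_1$. Let $E_1$ and $E_2$ be the sets of forward and backward edges that remain. Each of them has at most one exceptional end. Let $\tau_i$ be $\beta_i|J_i|$, minus the number of forward edges already in $F_i$, plus the number of backward edges already in $F_i$. By \eqref{eq:net}, $\sum_i\tau_i=|E_1|-|E_2|$.

An assignment of some edges of $E_h$ to indices is {\it admissible} if every edge goes to an allowed index, and each index $i$ receives at most $|J_i|-|X|$ edges at any exceptional vertex. We claim that all of $E_1$ and $E_2$ can be assigned admissibly so that each $i$ receives exactly $\tau_i$ more forward edges than backward edges.

Admissible assignments are integer flows in the following network $\mathcal N_h$. A source is joined by an arc of capacity $1$ to a node for each $e\in E_h$. For each index $i$ allowed for $e$, an arc of capacity $1$ goes from $e$ to a node $(v,i)$ if $e$ has an exceptional end $v$, and directly to a node $i$ otherwise. Finally, an arc of capacity $|J_i|-|X|$ goes from $(v,i)$ to $i$.

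For $I\subseteq[k]$, let $\rho_h(I)$ be the maximum flow from the source to $I$ in $\mathcal N_h$. Write $\bar I:=[k]\setminus I$, $\tau(I):=\sum_{i\in I}\tau_i$ and $u(I):=\sum_{i\in I}|J_i|/d'$. We need two estimates:
\begin{align}
\rho_h(I)&=|E_h|&&\text{if }u(I)\geq3/4,\label{eq:rho1}\\
\rho_h(I)&\geq\min\{1,2u(I)\}\big(|E_h|-O(\nu)K'\big)&&\text{if }I\neq\varnothing.\label{eq:rho2}
\end{align}

For \eqref{eq:rho1}, note that at most $4\ell$ indices are not allowed for a given edge, and their groups contain at most $d'/20$ colors. Let each edge split one unit of flow among its allowed indices $i\in I$ in proportion to $|J_i|$. The flow through $(v,i)$ is at most $(d/2)|J_i|/(0.7d')\leq|J_i|-|X|$.

For \eqref{eq:rho2}, put $\theta:=(1-\nu)(d'/d)\min\{1,2u(I)\}$. Let each edge send $\theta|J_i|/(u(I)d')$ to each of its allowed indices $i\in I$. An edge sends at most one unit in total. The flow through $(v,i)$ is at most $(1-\nu)|J_i|\leq|J_i|-|X|$. By \eqref{eq:W}, the total flow is at least $\theta(|E_h|-\nu K')$, and \eqref{eq:rho2} follows from \eqref{eq:after}.

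Next we show that
\begin{equation}\label{eq:cut}
\tau(I)\leq\rho_1(I)+\rho_2(\bar I)-|E_2|\qquad\forall I\subseteq[k].
\end{equation}
This inequality is unchanged if we interchange the blocks and replace $I$ by $\bar I$. So assume that $u:=u(I)\leq1/2$. If $I=\varnothing$, then \eqref{eq:cut} follows from \eqref{eq:rho1}. Otherwise $u\geq1/(2k)$, and \eqref{eq:X} gives $|X|^2\leq\nu uK'$. Using \eqref{eq:rho1} when $u\leq1/4$ and \eqref{eq:rho2} when $u>1/4$, we get
\[
\rho_2(\bar I)\geq|E_2|-O(\nu)uK'.
\]
Let $\beta:=\max_i\beta_i$. At least $\mu d'/2$ colors have type $\beta$, and all types are at least $\beta-q$. By \eqref{eq:net} and \eqref{eq:after},
\[
2e_{H'}(R_1,S_2)=K'+\sum_cb_c\geq K'+\beta d'-(1-\mu/2)qd'\geq\beta d'+\mu K'/3.
\]
Since $|E_1|\geq e_{H'}(R_1,S_2)-|X|^2$, estimate \eqref{eq:rho2} now yields
\[
\rho_1(I)+\rho_2(\bar I)-|E_2|\geq u\beta d'+\big(\mu/3-O(\nu)\big)uK'\geq u\beta d'+|X|^2\geq\tau(I).
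\]
This proves \eqref{eq:cut}.

To prove the claim, reverse all arcs of $\mathcal N_2$, so that its source becomes a sink, and identify its nodes $i\in[k]$ with those of $\mathcal N_1$. Prescribe net outflow $|E_1|$ at the source, $-|E_2|$ at the sink, $-\tau_i$ at node $i$, and $0$ elsewhere. Let $U$ be a set of nodes, and let $I$ be the set of indices outside $U$.
\begin{itemize}
\item The capacity leaving $U$ in $\mathcal N_1$, minus $|E_1|$ if the source is in $U$, is at least $\rho_1(I)-|E_1|$.
\item The capacity leaving $U$ in the reversed $\mathcal N_2$, plus $|E_2|$ if the sink is in $U$, is at least $\rho_2(\bar I)$.
\end{itemize}
Hence the capacity leaving $U$ exceeds the prescribed net outflow of $U$ by at least
\[
\rho_1(I)-|E_1|+\rho_2(\bar I)+\tau(\bar I)=\rho_1(I)+\rho_2(\bar I)-|E_2|-\tau(I)\geq0.
\]
Lemma \ref{lem:gale} provides an integer flow, and the claim follows.

Put the edges assigned to $i$ into $F_i$. Every cross edge is now placed. The graph $F_i$ avoids $W_i$, has degree at most $|J_i|$ at each exceptional vertex, and has exactly $\beta_i|J_i|$ more forward edges than backward edges.

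\subsection{Completing the Factors}
Let $v\in X$. Its degree in $H'$ is $d'$, and it meets no matching $P_c$. Its unplaced edges lead to nonexceptional vertices of its own block, and there are at least $n/6$ of them. Their number equals $\sum_i(|J_i|-\deg_{F_i}(v))$. We assign them to allowed indices so that $v$ has degree exactly $|J_i|$ in each $F_i$.

To see that this is possible, we check Hall's condition for a nonempty set $I$ of indices. If $|I|>2\ell$, then each of these edges has an allowed index in $I$. If $|I|\leq2\ell$, then the indices in $I$ need at most $4\ell n/k$ edges, while any one of them is allowed for at least $n/6-6\ell n/k$ edges. So the assignment exists. No unplaced edge joins two exceptional vertices, so we may do this independently for all $v\in X$.

The edges still to be placed are those of $G_1$ and $G_2$ outside the matchings $P_c$. They form two $1/6$-linked graphs. Define
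\[
f_i(v):=\begin{cases}|J_i|-\deg_{F_i}(v)&\text{for }v\notin W_i,\\0&\text{for }v\in W_i.\end{cases}
\]
Thus $f_i$ vanishes on $X$. We check the hypotheses of Lemma \ref{lem:outline} for each of the two graphs.

A vertex outside $X$ meets at most $\delta^{1/4}n+|X|\leq\eps g/2$ placed edges, which gives (i). After the matchings $P_c$ are deleted from $H'$, a vertex $v$ has degree $\sum_{i:\,v\notin W_i}|J_i|$, which gives (ii). For (iii), a placed edge inside a block contributes equally to its two parts, so \eqref{eq:W} gives
\[
\sum_{v\in R_1}f_i(v)-\sum_{v\in S_1}f_i(v)=\beta_i|J_i|-\big(e_{F_i}(R_1,S_2)-e_{F_i}(R_2,S_1)\big)=0.
\]
The same holds in the second block by symmetry.

Lemma \ref{lem:outline} therefore distributes the remaining edges so that \eqref{eq:goal} holds for every $i$. Splitting each $F_i$ by K\H{o}nig's theorem and adding the matchings $P_c$ gives $M_c$ for all colors outside $C_0$. This completes the proof of Theorem \ref{thm:graph}.

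\section{Concluding Remarks and Open Problems}
\begin{itemize}
\item Our proof needs $n$ to be very large in terms of $q$. For two vertices in the same part, removing this assumption is exactly what remains of Conjecture \ref{conj}.
\begin{question}
Does Corollary \ref{cor}\,\textup{(IV)} hold for every $n$?
\end{question}

\item Lemma \ref{lem:plant} relies on the sets $D_c$ being small, and it gives nothing when $q$ is a substantial fraction of $n$. When the numbers of filled rows and columns are comparable, the obstruction of Section \ref{sec:latin} is available in both directions. For $r=2$ and $s\in\{2,3\}$, the bound below agrees with the thresholds proved in \cite{ABB} and conjectured in \cite{KM}.
\begin{question}
Let $2\leq r\leq s$. Is every member of $\PLS(r,s;n)$ completable whenever $n\geq2s+r$?
\end{question}

\item The analogous question for symmetric latin squares concerns graphs that need not be bipartite. There an amalgamated color cannot be separated by K\H{o}nig's theorem.
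\begin{question}
For fixed $q$ and large even $n$, find the least $d_0$ with the following property: in every $d$-regular graph of order $n$ with $d\geq d_0$, every proper $d$-coloring of the edges at $q$ vertices extends to a 1-factorization.
\end{question}
\end{itemize}

\end{document}
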